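\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Ostwald ripening as the slow sharp interface limit of the planar Cahn--Hilliard equation with disparate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Cahn--Hilliard equation with a mobility that vanishes linearly in one of the two phases. To leading order it is described by the one-phase Hele-Shaw flow, for which every union of disjoint discs is at rest. Dai and Du predicted by matched asymptotics that, on a longer time scale, the discs exchange mass by a quasi-stationary porous medium diffusion through the degenerate phase. We prove this for any number of discs and for all weak solutions with well-prepared data, up to the first extinction or collision. We also identify the motion of the centres. Convergence of the energies is a conclusion of the theorem and is not assumed.
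\end{abstract}

\tableofcontents

\section{Introduction}

In the late stage of phase separation, large droplets grow at the expense of small ones. This is known as Ostwald ripening, and the Cahn--Hilliard equation \cite{CH} explains it by diffusion through the surrounding phase. The explanation is less clear when the mobility is \emph{disparate}, that is, when it vanishes in the surrounding phase. To leading order the droplets then do not communicate. Each of them follows the Hele-Shaw flow with surface tension, which keeps its area fixed, so any ripening must be a higher order effect.

We study this effect on the torus $\Omega=\mathbb T^2$. The model is
\begin{equation}\label{eq:CH}
\eps\,\partial_t u=\Div(u\nabla\mu),\qquad \mu=-\eps\Delta u+\frac1\eps W'(u),\qquad W(u)=\frac12u^2(1-u)^2,
\end{equation}
with $u\ge0$. We call $u\approx1$ the liquid and $u\approx0$ the vapour. Without the factor $\eps$ in front of $\partial_tu$, this is the equation of Kroemer and Laux \cite{KL}, and the isotropic homogeneous case of that of Elbar and Poiatti \cite{EP}. One unit of time in \eqref{eq:CH} corresponds to $1/\eps$ units of Hele-Shaw time. The energy and its dissipation are
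\begin{equation}\label{eq:energy}
E_\eps(u)=\int_\Omega e,\qquad e=\frac\eps2|\nabla u|^2+\frac1\eps W(u),\qquad D_\eps(u)=\frac1\eps\int_\Omega u|\nabla\mu|^2 .
\end{equation}

Dai and Du \cite{DD} analysed this time scale formally. According to their expansion, the vapour has a density of order $\eps$, proportional to $\mu$, and
\begin{equation}\label{eq:formal}
\Div(\mu\nabla\mu)=0\quad\text{outside the droplets},\qquad \mu=\frac{\sigma}{R_i}\quad\text{on the droplet of radius }R_i ,
\end{equation}
where $\sigma$ is the surface tension. Our goal is to prove this prediction. We show that weak solutions of \eqref{eq:CH} converge to a union of discs whose radii and centres solve a system of ordinary differential equations driven by \eqref{eq:formal}.

We start from the two structures on which \cite{EP} is built. The first is the stress form of the flux $j=-\eps^{-1}u\nabla\mu$:
\begin{equation}\label{eq:stress}
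\partial_tu+\Div j=0,\qquad \eps j=\Div S,\qquad S:=(e-u\mu)\,\mathrm{Id}-\eps\nabla u\otimes\nabla u .
\end{equation}
The second is the dissipation of the entropy $\int u\log u$, which amounts to testing $j$ with $\nabla u/u$ and gives $u\in H^2$. We use them to overcome three obstacles that are specific to the slow time scale.

First, translating a droplet at unit speed dissipates only $O(\eps)$. The energy balance therefore does not determine the centres, and it does not stop small droplets from carrying mass between the large ones. We test \eqref{eq:stress} with functions that are \emph{affine near each droplet}. Only the stress in the vapour remains, and $S/\eps$ is close to $-\frac12\mu^2\,\mathrm{Id}$ there.

Second, a thin ring on which $u$ vanishes could separate a droplet from the vapour. The bound on $D_\eps$ would then not transmit the boundary condition in \eqref{eq:formal}. We exclude this by a version of the entropy computation that is truncated both in $u/\eps$ and in $\mu$.

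Third, to control $S/\eps$ one has to know the energy up to an error $O(\eps)$, so the usual assumption of energy convergence would not be enough. We prove that the energy in excess of that of the discs is at most $C\eps(1+D_\eps)$ in the relevant regime. This uses the entropy computation relative to a calibration, and the balance of forces along the interface contained in \eqref{eq:stress}. A barrier argument then keeps the excess of order $\eps$.

\subsection{Literature review}

\subsubsection{Constant mobility}
With constant mobility the sharp interface limit is the Mullins--Sekerka flow. This was proved by Alikakos, Bates and Chen \cite{ABC} as long as that flow is smooth, and by Chen \cite{Chen} in a varifold setting. Ripening is already present in the limit, and reduced laws for nearly round particles have been derived from it \cite{Nie,AFK}. The use of the stress tensor to obtain the Gibbs--Thomson relation goes back to Luckhaus and Modica \cite{LM}.

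\subsubsection{Disparate mobility: the Hele-Shaw time scale}
The entropy method for degenerate fourth-order equations is due to Bernis and Friedman \cite{BF}, and it was applied to the Cahn--Hilliard equation by Elliott and Garcke \cite{EG}. Glasner \cite{Gl} derived the Hele-Shaw limit formally. Kroemer and Laux \cite{KL} proved it under an energy convergence assumption, using the stress form of the flux. Elbar and Poiatti \cite{EP} extended this to anisotropic and inhomogeneous energies. For several approximations of mean curvature flow such assumptions have recently been removed \cite{DS,LT}.

\subsubsection{Disparate mobility: the ripening time scale}
The closest earlier work is the formal analysis \cite{DD}. For mobilities that vanish in both phases, a similar nonlinear bulk diffusion was found formally in \cite{DD2,LMS}. For droplets on a thin precursor film, ripening and migration were studied asymptotically in \cite{GORS}, and an upper bound on the coarsening rate was proved in \cite{ORS}. We know of no earlier rigorous derivation of \eqref{eq:formal} from \eqref{eq:CH}, conditional or otherwise.

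Two further ideas are borrowed. Our relative entropy is that of Fischer, Laux and Simon \cite{FLS}, and it is closely related to the tilt excess of \cite{LSU,EP}. The principle that an inequality between excess energy and dissipation confines a gradient flow near a slow manifold is due to Otto and Reznikoff \cite{OR}.

\subsection*{Contents of the paper}
Section~\ref{sec:prelim} contains the notation, the two theorems that we quote, the limit system and the main results. In Section~\ref{sec:static} we prove Theorem~\ref{thm:static}, which describes a solution at a fixed time. In Section~\ref{sec:dynamic} we deduce from it the convergence result, Theorem~\ref{thm:main}. Appendix~\ref{app} justifies the integrations by parts across the set $\{u=0\}$.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation and functional settings}

Let $\Omega=\R^2/\mathbb Z^2$. Integrals without a domain are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We write $a\times b=a_1b_2-a_2b_1$ and $\curl b=\partial_1b_2-\partial_2b_1$. We fix a smooth $\Theta:[0,\infty)\to[0,1]$ with $\Theta=0$ on $[0,1]$ and $\Theta=1$ on $[2,\infty)$. Set
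\[
w(s)=s(1-s),\qquad \psi(s)=\int_0^sw,\qquad \bar\psi(s)=\psi(\min\{s,1\}),\qquad \sigma=\psi(1)=\tfrac16 .
\]
Then $W=w^2/2$, and the optimal profile $q(s)=(1+e^{-s})^{-1}$ solves $q'=w(q)$. On $[0,\infty)$ we have
\begin{equation}\label{eq:elem}
\psi(s)=\sigma s-\sigma W'(s),\qquad |W'|\le C(|w|+W),\qquad |\psi-\bar\psi|\le W .
\end{equation}
When no argument is shown, these functions are evaluated at $u$.

A \emph{state} is a function $0\le u\in H^2(\Omega)$ such that $j:=\eps^{-1}\Div S$ belongs to $L^1$, vanishes a.e.\ on $\{u=0\}$, and satisfies $D_\eps(u):=\eps\int_{\{u>0\}}|j|^2/u<\infty$. A state is continuous. Since $\Div(e\,\mathrm{Id}-\eps\nabla u\otimes\nabla u)=\mu\nabla u$, we have $\nabla(u\mu)=\mu\nabla u-\eps j$. Hence $\mu\in H^1_{\rm loc}(\{u>0\})$ and $u\nabla\mu=-\eps j$ there, in agreement with \eqref{eq:energy}. Integrals containing $\nabla\mu$ or $1/u$ are taken over $\{u>0\}$.

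The next lemma is proved in Appendix~\ref{app}. Its first part is a truncated form of an inequality of Lions and Villani \cite{LV}.

\begin{lemma}\label{lem:ibp}
\begin{enumerate}[label=(\roman*)]
\item If $0\le v\in H^2(\Omega)$ and $k\in(0,\infty]$, then
\[
\int_{\{0<v<k\}}\frac{|\nabla v|^4}{v^2}\le C\int_{\{v<k\}}|D^2v|^2 .
\]
\item Let $u$ be a state and let $\beta$ be Lipschitz and piecewise $C^1$. Let $Y\in H^1(\Omega;\R^2)$ be such that $|Y|$ is bounded by a multiple of $u+|\nabla u|$. Then
\[
\int\beta(\mu)\Div Y=-\int\beta'(\mu)\nabla\mu\cdot Y .
\]
\item If $0\le U\in H^2_{\rm loc}(\R^2)$ and $G$ is a component of $\{U>0\}$, then $\chi_GU\in H^2_{\rm loc}(\R^2)$, with derivatives $\chi_G\nabla U$ and $\chi_GD^2U$.
\end{enumerate}
\end{lemma}

\subsection{Two rigidity theorems}

The first is the strong quantitative isoperimetric inequality of Fusco and Julin. We have rewritten their bound on the oscillation of the normal by means of the divergence theorem.

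\begin{thm}[\cite{FJ}]\label{thm:FJ}
There is $C>0$ such that every $G\subset\R^2$ of finite perimeter with $|G|=\pi R^2$ admits $y\in\R^2$ with
\[
\int_{G\triangle B_R(y)}\Big|\frac1{|x-y|}-\frac1R\Big|\,dx\le C\big(\Per(G)-2\pi R\big).
\]
\end{thm}

The second is a special case of Wang's theorem on entire solutions with density close to one.

\begin{thm}[\cite{Wang}]\label{thm:Wang}
Let $U:\R^2\to[0,1]$ be a nonconstant solution of $\Delta U=W'(U)$ with
\[
\limsup_{R\to\infty}\frac1{2R}\int_{B_R}\Big(\frac12|\nabla U|^2+W(U)\Big)\le\sigma .
\]
Then $U(y)=q(n\cdot y+c)$ for a unit vector $n$ and some $c\in\R$.
\end{thm}

\subsection{The ripening law}

Fix $N\ge1$. Let $\mathcal Z$ be the set of $z=(X_i,R_i)_{i=1}^N$ with $0<R_i<\frac12$ such that the discs $B_i=B_{R_i}(X_i)\subset\Omega$ have disjoint closures. Put
\[
B(z)=\bigcup_iB_i,\qquad P(z)=2\pi\sigma\sum_iR_i .
\]
Let $p_z\in H^1(\Omega)$ be equal to $\sigma^2/(2R_i^2)$ on $B_i$ and harmonic outside $\overline{B(z)}$. Thus $\mu=\sqrt{2p_z}$ solves \eqref{eq:formal}. The limit system is
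\begin{equation}\label{eq:ODE}
\dot R_i=\frac1{2\pi R_i}\int_{\partial B_i}\partial_\nu p_z\,d\mathcal H^1,\qquad
\dot X_i=\frac1{\pi R_i}\int_{\partial B_i}\nu\,\partial_\nu p_z\,d\mathcal H^1,
\end{equation}
where $\nu$ is the outer normal of $B_i$ and the derivative is taken from outside. Equivalently,
\begin{equation}\label{eq:ODEweak}
\frac d{dt}\int_{B_i}\zeta=\int_{\partial B_i}\zeta\,\partial_\nu p_z\,d\mathcal H^1\qquad\text{for every affine }\zeta\text{ and every }i .
\end{equation}
After pulling back to a fixed domain, Schauder theory shows that solutions of the exterior Dirichlet problem depend smoothly on $z$. So \eqref{eq:ODE} has a unique maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, the solution leaves every compact subset of $\mathcal Z$: a disc becomes extinct, or it collides with another disc or with a periodic copy of itself.

\subsection{General assumptions}

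\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The curve $\bar z=(\bar X_i,\bar R_i)_i$ is the maximal solution of \eqref{eq:ODE} starting from some $z^0\in\mathcal Z$, and $0<T<T_*$.
\item\label{A2} The data $0\le u_{\eps,0}\in H^1(\Omega)$ are \emph{well prepared}: for some constant $C_0$,
\[
\|u_{\eps,0}-\chi_{B(z^0)}\|_{L^1}\le C_0\eps,\qquad E_\eps(u_{\eps,0})\le P(z^0)+C_0\eps .
\]
\end{enumerate}
The standard choice $u_{\eps,0}=q(s/\eps)$, with $s$ the signed distance to $\partial B(z^0)$, positive inside, satisfies \ref{A2}.

Constants $C$ and $c$ depend only on $\bar z|_{[0,T]}$ unless we say otherwise. Choose $\delta>0$ such that, on $[0,T]$, we have $\bar R_i\ge10\delta$ and $(\bar X_i,\bar R_i+10\delta)_i\in\mathcal Z$. Let
\[
\eta_i(t,x)=\eta\big(|x-\bar X_i(t)|-\bar R_i(t)\big),
\]
where $\eta$ is a smooth cutoff equal to $1$ on $(-\infty,4\delta]$ and to $0$ on $[5\delta,\infty)$.

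We say that $0\le u\in H^1(\Omega)$ is \emph{near} $\bar z(t)$ if $\|u-\chi_{B(\bar z(t))}\|_{L^1}\le\delta_1$. The small constant $\delta_1$ depends only on $\bar z|_{[0,T]}$ and is fixed in Lemma~\ref{lem:coercive}. For such $u$ we define the \emph{fitted configuration} $z[t,u]=(X_i,R_i)_i$ and the \emph{excess} $\cX[t,u]$ by
\begin{equation}\label{eq:fit}
\pi R_i^2=\int\eta_iu,\qquad \int\eta_iu\,(x-X_i)=0,\qquad \cX[t,u]=E_\eps(u)-P(z[t,u]).
\end{equation}
For small $\delta_1$ we have $|X_i-\bar X_i|+|R_i-\bar R_i|\le C\delta_1\le\delta$.

\subsection{Main results}

\begin{definition}[Weak solutions]\label{def:weak}
A function $u\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))$ is a weak solution of \eqref{eq:CH} if:
\begin{itemize}
\item $u(t)$ is a state for a.e.\ $t$, and $\partial_tu+\Div j=0$ in the sense of distributions;
\item for $s=0$ and for a.e.\ $s\in(0,T)$,
\begin{equation}\label{eq:EI}
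E_\eps(u(t))+\frac12\int_s^tD_\eps(u)\le E_\eps(u(s))\qquad\text{for all }t\in[s,T].
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
The solutions built by the JKO scheme in \cite{KL,EP} are of this kind after rescaling time. They lie in $L^2(0,T;H^2(\Omega))$ and satisfy \eqref{eq:stress}. The minimality of each step gives \eqref{eq:EI}, with the factor $\frac12$, between any two discrete times. This passes to the limit because the scheme converges strongly in $H^1(\Omega)$ at a.e.\ time \cite[Section~3]{EP}. We need neither uniqueness nor positivity of weak solutions.
\end{remark}

The first result concerns a fixed time. Its main point is that $C_*$ does not depend on $M$.

\begin{thm}[States with bounded dissipation]\label{thm:static}
Assume \ref{A1}. There is $C_*$, depending only on $\bar z|_{[0,T]}$, with the following property. Let $M\ge1$ and $D_0\ge0$. Along a sequence $\eps\to0$, let $t_\eps\in[0,T]$ and let $u_\eps$ be states near $\bar z(t_\eps)$ such that
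\[
\cX[t_\eps,u_\eps]\le M\eps,\qquad \limsup_{\eps\to0} D_\eps(u_\eps)\le D_0 .
\]
Then
\begin{equation}\label{eq:key}
\limsup_{\eps\to0}\ \eps^{-1}\cX[t_\eps,u_\eps]\le C_*(1+D_0).
\end{equation}
Moreover, along a subsequence, $z[t_\eps,u_\eps]\to z^\infty\in\mathcal Z$ and:
\begin{itemize}
\item $\mu_\eps\to\mu_0$ in $L^2(\Omega)$, where $\mu_0\ge0$ and $\mu_0^{3/2}\in H^1(\Omega)$;
\item $p:=\mu_0^2/2$ agrees with $p_{z^\infty}$ on $B(z^\infty)$, and $\|\nabla p\|_{L^{4/3}}\le C_*(1+D_0)$;
\item in $\Omega\setminus\overline{B(z^\infty)}$ we have $u_\eps/\eps\to\mu_0$ in $L^2_{\rm loc}$ and $S_\eps/\eps\to-p\,\mathrm{Id}$ in $L^1_{\rm loc}$.
\end{itemize}
\end{thm}

The second is the main result of the paper.

\begin{thm}[Ostwald ripening]\label{thm:main}
Assume \ref{A1} and \ref{A2}, and let $u_\eps$ be any weak solutions of \eqref{eq:CH} with data $u_{\eps,0}$. Then, as $\eps\to0$,
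\begin{equation}\label{eq:conv}
\sup_{t\in[0,T]}\Big(\|u_\eps(t)-\chi_{B(\bar z(t))}\|_{L^1}+\big|E_\eps(u_\eps(t))-P(\bar z(t))\big|\Big)\to0 ,
\end{equation}
and
\begin{equation}\label{eq:vapour}
\frac12\Big(\frac{u_\eps}{\eps}\Big)^2\to p_{\bar z(t)}\quad\text{in the sense of distributions on }\{(t,x):0<t<T,\ x\notin\overline{B(\bar z(t))}\}.
\end{equation}
\end{thm}

\begin{remark}
System \eqref{eq:ODE} does describe ripening. It conserves the total area, and $\frac d{dt}P=-\int\mu|\nabla\mu|^2$ with $\mu=\sqrt{2p_z}$. If the initial radii are not all equal, Hopf's lemma shows that the largest radius increases and the smallest decreases. The Poincar\'e inequality for $\mu^{3/2}$ then gives
\[
\int\mu|\nabla\mu|^2\ge c\,R_{\min}^2\big(R_{\min}^{-3/2}-R_{\max}^{-3/2}\big)^2\ge c'>0
\]
with constants depending only on $z^0$. Hence $T_*<\infty$.
\end{remark}

\begin{remark}
We make no claim beyond $T_*$, in three dimensions, or for anisotropic energies. The dimension enters mainly in Section~\ref{sec:blow}. In the plane, an excess of order $\eps$ stays finite after blowing up at the scale $\eps$.
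\end{remark}

\section{Proof of Theorem \ref{thm:static}: States with bounded dissipation}\label{sec:static}

After introducing a relative entropy, we proceed as follows.
\begin{enumerate}
\item An entropy estimate bounds $\mu$ in $L^2$.
\item A blow-up shows that each interface is a single graph over its circle.
\item We identify $\mu$ in the droplets and show that its limit does not jump across the interfaces.
\item We pass to the limit away from the interfaces.
\item We bound the relative entropy near the interfaces, which gives \eqref{eq:key}.
\end{enumerate}

\subsection{Preliminaries on the relative entropy}

Let $u$ be near $\bar z(t)$. Write $(X_i,R_i)_i=z[t,u]$, $B=\bigcup_iB_i=B(z[t,u])$, $\cX=\cX[t,u]$ and $\sd=\dist(\cdot,\partial B)$. Around $X_i$ we use polar coordinates $(r,\theta)$ and the frame $\omega=(\cos\theta,\sin\theta)$, $\tau=\partial_\theta\omega$.

Define $\xi=-h(r)\omega$ around each $X_i$ and $\xi=0$ elsewhere. Here $h$ is a smooth function with values in $[0,1]$, depending smoothly on $R_i$, such that:
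\begin{itemize}
\item $h=1$ exactly on $[R_i-\delta,R_i+\delta]$, and $h=0$ on $[R_i+2\delta,\infty)$;
\item $h$ is linear near $0$, $h'\ge0$ and $h\ge r/R_i$ on $[0,R_i]$, and $h'\le0$ on $[R_i,\infty)$.
\end{itemize}
Then $\curl\xi=0$, and $\sum_i\eta_i=1$ on the support of $\xi$. On the support of $\eta_i$, the function $\Div\xi+1/R_i$ is bounded by $C\sd$ in absolute value. It is nonpositive in $B_i$ and nonnegative outside $B_i$. Set
\begin{equation}\label{eq:rel}
b=\eps\nabla u-w\xi,\qquad g=e-\xi\cdot\nabla\psi(u)=\frac{|b|^2+(1-|\xi|^2)w^2}{2\eps},\qquad \cE=\int g .
\end{equation}

\begin{lemma}\label{lem:coercive}
If $\delta_1$ is small enough, the following holds for every $M\ge1$ and all $\eps$ below a threshold depending on $M$. Let $u$ be near $\bar z(t)$ with $\cX\le M\eps$. Then
\begin{gather}
\int|w|\le C\eps+C\sqrt{\eps\cE},\qquad \cX\le C(\cE+\eps),\label{eq:c1}\\
\cE+|\cX|+\int|u-\chi_B|\,\sd+\|u-\chi_B\|_{L^1}^2\le CM\eps .\label{eq:c2}
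\end{gather}
For $s>0$ and $V_s=\{x\notin B:\sd(x)\ge s\}$,
\begin{equation}\label{eq:c3}
\int_{\{\sd\ge s\}}e\le C_sM\eps,\qquad\int_{V_s}u^2\le C_sM^2\eps^2,\qquad\int_{V_\delta}u\le C\sqrt M\,\eps .
\end{equation}
If moreover $u\in H^2(\Omega)$ and $Y$ is a smooth vector field with $\nabla Y$ supported in $V_s$, then
\begin{equation}\label{eq:c4}
\Big|\int S:\nabla Y\Big|\le C_sM^2\|Y\|_{C^3}\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $M\eps\le1$, so that $E_\eps(u)\le C$ and $\int W\le C\eps$.

\emph{Proof of \eqref{eq:c1}.} We have $\int(1-|\xi|^2)|w|\le\sqrt{2\eps\cE}$. Since $\operatorname{sgn}(w)\nabla u=-\nabla|1-u|$ a.e., we also have $|\xi|^2|w|\le-\eps\,\xi\cdot\nabla|1-u|+|b|$. Integrating by parts gives the first inequality. Next, \eqref{eq:elem} and \eqref{eq:fit} give
\begin{equation}\label{eq:EX}
\cE=\cX+\sigma\sum_i\int\eta_i(u-\chi_B)\Big(\Div\xi+\frac1{R_i}\Big)-\sigma\int W'(u)\Div\xi .
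\end{equation}
The sum is at least $-C\int|w|$, because of the sign of $\Div\xi+1/R_i$ and because $0\le u\le 1+|w|$. The last term is at most $C\int|w|+C\eps$ in absolute value. The second inequality follows.

\emph{Proof of \eqref{eq:c2}.} Put $\Lambda=M\eps+\int|w|$, and note that $\Lambda\le M\eps+C\sqrt\eps$ is small. By \eqref{eq:EX}, $\cE\le C\delta_1$ for small $\eps$. On the annulus $6\delta<|x-\bar X_i|-\bar R_i<7\delta$ we have $\xi=0$, hence $|\nabla\bar\psi(u)|\le g$. So this annulus contains a concentric circle $\partial U_i$ such that
\[
\int_{\partial U_i}\big(|\nabla\bar\psi(u)|+u\big)\le C\delta_1,\qquad\int_{\partial U_i}W\le C\eps .
\]
For small $\delta_1$ the first bound forces $u\le\frac12$ on $\partial U_i$. The second then gives $\int_{\partial U_i}\bar\psi(u)\le C\eps$. Let $U_0$ be the complement of the discs $U_1,\dots,U_N$. For $k\in(0,1)$ let $G_{i,k}=\{u>k\}\cap U_i$ and $m(k)=\|\chi_{\{u>k\}}-u\|_{L^1}$. The coarea formula and Fubini's theorem give
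\[
\sum_{i=0}^N\int_0^1w(k)\Per(G_{i,k})\,dk\le E_\eps(u)+C\eps,\qquad\int_0^1w(k)m(k)\,dk\le C\int|w| .
\]
For $i\ge1$ we have $|G_{i,k}|\ge\pi R_i^2-m(k)$, so $\Per(G_{i,k})\ge2\pi R_i-Cm(k)$ by the isoperimetric inequality. Since $E_\eps(u)\le2\pi\sigma\sum_iR_i+\Lambda$, there is a level $k$ such that
\[
m(k)+\Per(G_{0,k})\le C\Lambda,\qquad\Per(G_{i,k})\le2\pi R_i+C\Lambda\quad(i\ge1).
\]
As $|G_{0,k}|\le\delta_1+m(k)\le\frac12$, we get $|G_{0,k}|\le C\Lambda^2$. For $i\ge1$ we get $\big||G_{i,k}|-\pi R_i^2\big|\le C\Lambda$. Theorem~\ref{thm:FJ} provides a disc $B_i'$ of area $|G_{i,k}|$ with
\[
\int_{G_{i,k}\triangle B_i'}\min\{\dist(\cdot,\partial B_i'),1\}\le C\Lambda,\qquad\text{and hence}\qquad|G_{i,k}\triangle B_i'|\le C\sqrt\Lambda .
\]
The disc $B_i'$ is close to $B_{\bar R_i}(\bar X_i)$, so $\eta_i=1$ on it. By \eqref{eq:fit}, its centre and radius differ from $X_i$ and $R_i$ by at most $C\sqrt\Lambda$. Therefore
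\[
\int|u-\chi_B|\,\sd+\|u-\chi_B\|_{L^1}^2\le C\Lambda .
\]
Now \eqref{eq:EX} gives $\cE+|\cX|\le C\Lambda$. By \eqref{eq:c1}, $\Lambda\le CM\eps+C\sqrt{\eps\Lambda}$, so $\Lambda\le CM\eps$. This proves \eqref{eq:c2}, and also $\int|w|\le C\sqrt M\eps$.

\emph{Proof of \eqref{eq:c3} and \eqref{eq:c4}.} Let $\varphi$ be a cutoff equal to $1$ on $\{\sd\ge s\}$ and to $0$ on $\{\sd\le s/2\}$. By \eqref{eq:elem} and \eqref{eq:c2},
\[
\int\varphi e=\int\varphi g-\int(\psi(u)-\sigma\chi_B)\Div(\varphi\xi)\le C_sM\eps .
\]
It follows that $\varphi\bar\psi(u)\chi_{\Omega\setminus B}$ has norm at most $C_sM\eps$ in $W^{1,1}(\Omega)$, hence in $L^2(\Omega)$. The other two bounds in \eqref{eq:c3} follow from $u^2\le C(W+\bar\psi^2)$ and $u\le C(|w|+\bar\psi^2)$. For \eqref{eq:c4}, write $u\mu=\eps|\nabla u|^2+uW'(u)/\eps-\frac\eps2\Delta u^2$, move the Laplacian onto $\Div Y$, and use $|uW'(u)|\le C(W+u^2)$.
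\end{proof}

In the rest of this section $u=u_\eps$ is as in Theorem~\ref{thm:static}. We pass to a subsequence that realizes the upper limit in \eqref{eq:key} and along which $z[t_\eps,u_\eps]\to z^\infty$. We write $D=D_\eps(u_\eps)$, $B^\infty=B(z^\infty)$ and $K=(1+D_0)^{1/2}$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on $M$, on $D_0$ and on fixed auxiliary parameters. \emph{The constants $C$ and $c$ do not.}

\subsection{Step 1: The entropy estimate}

Let $a=w'(u)\xi/\eps$. Differentiating the definition of $b$ gives
\begin{equation}\label{eq:divcurl}
\Div b+a\cdot b=\ell-\mu,\qquad\curl b=a\times b,\qquad\text{where }\ \ell:=(1-|\xi|^2)\frac{W'(u)}\eps-w\Div\xi .
\end{equation}
We know that $\|b\|=O(\eps)$, and we claim that
\begin{equation}\label{eq:entropy}
\|\mu\|+\|b\|_{H^1}+\eps^2\int\frac{|\nabla u|^2}u=O(1).
\end{equation}

We first control large values of $u$. By \eqref{eq:elem},
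\[
\int_{\{u>1\}}e\le\cE-\int(\psi-\bar\psi)(u)\Div\xi=O(\eps).
\]
So $v=(u-1)_+$ satisfies $\|v\|=O(\eps)$ and $\|\nabla v\|=O(1)$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:large}
\int v^s=O(\eps^2)\qquad\text{for every }s\in[2,\infty).
\end{equation}
With \eqref{eq:rel} this yields $\|\ell\|+\|W'(u)\|=O(1)$. Put $Q=1+\|b\|_{H^1}$. Since $\|b\|_{L^4}^2\le C\|b\|Q$, we also have
\[
\big\||a||b|\big\|\le\frac C\eps\big(\|b\|+\|v\|_{L^4}\|b\|_{L^4}\big)=O(Q^{1/2}).
\]
As $\|\nabla b\|^2=\|\Div b\|^2+\|\curl b\|^2$, we deduce from \eqref{eq:divcurl} that $Q=O(1+\|\mu\|)$. By Lemma~\ref{lem:ibp}(i),
\[
\eps^2\int\frac{|\nabla u|^2}u\le C\eps^2\|\Delta u\|=O(1+\|\mu\|),\qquad\text{and hence}\qquad\int\frac{|b|^2}u=O(1+\|\mu\|).
\]
We now test the flux with $b/u$, in place of the field $\nabla u/u$ of the usual entropy estimate. By \eqref{eq:divcurl} and Lemma~\ref{lem:ibp}(ii),
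\[
\|\mu\|^2=\int\nabla\mu\cdot b+\int\mu(\ell-a\cdot b)\le\sqrt{\eps D}\Big(\int\frac{|b|^2}u\Big)^{1/2}+O\big(\|\mu\|Q^{1/2}\big)=O\big((1+\|\mu\|)^{3/2}\big).
\]
This proves \eqref{eq:entropy}.

\subsection{Step 2: Blow-up at the scale $\eps$}\label{sec:blow}

Let $x_\eps\in\Omega$ be arbitrary and let $U_\eps(y)=u(x_\eps+\eps y)$. In the variable $y$ we have $\nabla U_\eps=b+w(U_\eps)\xi$. Over a full period, $b$ is bounded in $H^1(dy)$ and $\eps\mu$ is bounded in $L^2(dy)$. By \eqref{eq:large}, $U_\eps$ is therefore bounded in $H^2_{\rm loc}$, uniformly in $x_\eps$. In particular $\|u\|_{L^\infty}=O(1)$.

Along a subsequence, $\xi(x_\eps)\to\xi_0$ and $U_\eps\to U$ in $W^{1,s}_{\rm loc}$ for all $s<\infty$. The limit $U\in H^2_{\rm loc}(\R^2)$ is bounded and nonnegative, and
\begin{equation}\label{eq:finite}
b_0:=\nabla U-w(U)\xi_0,\qquad(1-|\xi_0|^2)^{1/2}w(U),\qquad m:=-\Delta U+W'(U)
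\end{equation}
all belong to $L^2(\R^2)$. Moreover $\int U_\eps|\nabla_y(\eps\mu)|^2dy=\eps^3D\to0$. So $m$ is constant on each component of $\{U>0\}$. On that set $U_\eps$ is bounded in $H^3_{\rm loc}$ and converges in $C^1_{\rm loc}$.

We claim that $m=0$. This holds a.e.\ on $\{U=0\}$. Suppose that $m=\lambda\ne0$ on a component $G$. Then $|G|<\infty$. By Lemma~\ref{lem:ibp}(iii), $V=\chi_GU$ belongs to $H^2_{\rm loc}$ and solves $-\Delta V+W'(V)=\lambda\chi_G$ in $\R^2$.

If $\lambda>0$, the strong maximum principle gives $V>0$ everywhere, which contradicts $|G|<\infty$. If $\lambda<0$, consider the tensor
\[
\Big(\frac12|\nabla V|^2+W(V)-\lambda V\Big)\mathrm{Id}-\nabla V\otimes\nabla V .
\]
It is divergence free, and it is integrable because $|G|<\infty$ and $b_0\in L^2$. Testing with cutoffs of the field $y$ shows that its trace has integral zero. But the trace is $2W(V)-2\lambda V$, which is positive on $G$ and zero elsewhere. The claim follows.

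Thus $U$ is a bounded solution of $\Delta U=W'(U)$, and $0\le U\le1$ by the maximum principle. By \eqref{eq:rel} and \eqref{eq:finite},
\[
\int_{B_R}\Big(\frac12|\nabla U|^2+W(U)\Big)\le O(1)+\int_{B_R}\xi_0\cdot\nabla\psi(U)\le O(1)+2\sigma R .
\]
By Theorem~\ref{thm:Wang}, either $U\equiv0$, or $U\equiv1$, or $U=q(n\cdot y+c)$. In the last case $b_0=w(U)(n-\xi_0)\in L^2$ forces $\xi_0=n$. So $b_0=0$ in every case.

Since the points $x_\eps$ were arbitrary, we obtain $u\le1+o(1)$ and $\sup_x\int_{B_\eps(x)}|b|^3=o(\eps^2)$. Divide $\Omega$ into squares of side comparable to $\eps$. On each square, in the variable $y$, we have $\int|b|^3\le C\|b\|_{L^3}\|b\|_{H^1}^2$. Summing over the squares gives
\begin{equation}\label{eq:cubic}
\int|b|^3=o(\eps^2).
\end{equation}
We also obtain, for each $\kappa>0$, that
\begin{equation}\label{eq:core}
b\to0\quad\text{and}\quad|\xi|\to1\qquad\text{uniformly on }\{\kappa\le u\le1-\kappa\}.
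\end{equation}
Hence this set lies in $\{\sd\le\delta+o(1)\}$, and $\eps\nabla u=-w\,\omega+o(1)$ on it. By continuity and \eqref{eq:c2}, $|u-\chi_B|\le\kappa$ on every component of $\{\sd\ge2\delta\}$. For fixed $k\in(0,1)$ and small $\eps$, each ray from $X_i$ therefore crosses the level $k$ exactly once in $\{r<R_i+2\delta\}$. Using the implicit function theorem and \eqref{eq:c2}, we conclude that
\begin{equation}\label{eq:graph}
\{u>k\}=\bigcup_i\{r<r_{i,k}(\theta)\},\qquad\|r_{i,k}-R_i\|_{C^1}\to0,\qquad r_{i,1/4}-r_{i,3/4}\le C\eps .
\end{equation}
In particular $u\to\chi_{B^\infty}$ locally uniformly in $\Omega\setminus\partial B^\infty$.

\subsection{Step 3: Compactness of the chemical potential}

\paragraph{The Gibbs--Thomson relation.}
The domains $G_i=\{r<r_{i,1/4}(\theta)\}$ are uniformly Lipschitz. Let $\lambda_i$ be the mean of $\mu$ over $G_i$. The Sobolev--Poincar\'e inequality gives
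\begin{equation}\label{eq:poinc}
\|\mu-\lambda_i\|_{L^4(G_i)}\le C\sqrt{\eps D}.
\end{equation}
By the Cauchy--Schwarz inequality we also have
\begin{equation}\label{eq:jL1}
\eps\int|j|\le C\sqrt{\eps D}.
\end{equation}
Test $\Div S=\eps j$ with $\eta_i(x-X_i)$. By \eqref{eq:c3} and \eqref{eq:entropy}, $S\to0$ in $L^1$ on the support of $\nabla\eta_i$. Hence
\[
\int\eta_i\operatorname{tr}S=\int\eta_i\Big(\frac{w^2}\eps-2u\mu\Big)\to0 .
\]
Here $\int\eta_iu\mu=\pi R_i^2\lambda_i+o(1)$. Moreover,
\[
\int\eta_i\frac{w^2}\eps=\int\eta_i\Big(\xi\cdot\nabla\psi(u)-\frac{w\,b\cdot\xi}\eps+\frac{(1-|\xi|^2)w^2}\eps\Big)=2\pi\sigma R_i+o(1).
\]
So $\lambda_i=\sigma/R_i+o(1)$.

\paragraph{The negative part.}
Since $\lambda_i\ge c$, we have $\mu_-\le C|\mu-\lambda_i|^4$ on $G_i$. Thus $\int_{\{u>1/4\}}\mu_-=O(\eps^2)$ by \eqref{eq:poinc}. Also, $W'(u)\ge0$ unless $\frac12<u<1$. Lemma~\ref{lem:ibp}(ii) with $Y=\nabla u$, together with \eqref{eq:entropy}, gives
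\begin{equation}\label{eq:neg}
\int\mu_-^2=\eps\int_{\{\mu<0\}}\nabla\mu\cdot\nabla u-\frac1\eps\int\mu_-W'(u)\le\sqrt{\eps D}\Big(\eps^2\int\frac{|\nabla u|^2}u\Big)^{1/2}+O(\eps)\to0 .
\end{equation}

\paragraph{The positive part.}
Let $\rho=u/\eps$, so that $D=\int\rho|\nabla\mu|^2$. We show that $\rho$ is rarely smaller than $\mu$. For fixed $0<k\le l$ set $A(k,l)=\{\rho<k,\ \mu>l\}$ and
\[
J(k,l)=\int(\mu-k)(\mu-l)_+(k-\rho)_++\eps^2\int_{\{\rho<k\}}(\mu-l)_+|\nabla\rho|^2 .
\]
On $\{\rho<k\}$ we have $|\nabla u|\le|b|/\eps+k$. Since $\eps^2D^2\rho=\nabla(b+w\xi)$, Lemma~\ref{lem:ibp}(i) and \eqref{eq:entropy} give
\[
\int_{\{0<\rho<k\}}\frac{|\nabla\rho|^4}{\rho^2}=O(\eps^{-4}).
\]
On the same set, $-\eps^2\Delta\rho=\mu-W'(u)/\eps\ge\mu-k$. Apply Lemma~\ref{lem:ibp}(ii) with $\beta(\mu)=(\mu-l)_+$ and $Y=(k-\rho)_+\nabla\rho$. By H\"older's inequality,
\[
J(k,l)\le\eps^2k\int_{A(k,l)}|\nabla\mu||\nabla\rho|\le\eps^2k\sqrt D\,|A(k,l)|^{1/4}\Big(\int_{\{0<\rho<k\}}\frac{|\nabla\rho|^4}{\rho^2}\Big)^{1/4}=O(\eps)\,|A(k,l)|^{1/4}.
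\]
If $k<l$ and $k'=(k+l)/2$, then $|A(k,l)|=O(J(k',k'))=O(\eps)$. Inserting this into the last estimate, we get
\begin{equation}\label{eq:J}
J(k,l)=O(\eps^{5/4})\qquad\text{for }0<k<l .
\end{equation}

Fix $\kappa>0$. Let $\beta(s)$ be either $(s-4\kappa)_+$ or $\min\{(s-4\kappa)_+,4\kappa\}$, and put $Z=\beta(\mu)\Theta(\rho/\kappa)$. By \eqref{eq:J} with $k=3\kappa$ and $l=4\kappa$,
\[
\int_{\{\rho<2\kappa\}}\big(\beta(\mu)+\beta(\mu)^2+\eps^2\beta(\mu)|\nabla\rho|^2\big)=O(\eps^{5/4}).
\]
Hence $\|Z-\beta(\mu)\|\to0$. Write $\nabla Z=F_1+F_2$, where $F_1=\Theta\beta'(\mu)\nabla\mu$ and $F_2=\beta(\mu)\Theta'\nabla\rho/\kappa$. Then
\begin{equation}\label{eq:F}
\|F_1\|^2\le\frac1\kappa\int\beta'(\mu)^2\rho|\nabla\mu|^2\le\frac D\kappa,\qquad\|F_2\|_{L^1}=O(\eps^{1/4}),
\end{equation}
the second bound by the Cauchy--Schwarz inequality.

Let $Z_s$ be the piecewise average of $Z$ on a grid of squares of side $s$. The embedding $W^{1,1}\subset L^2$ on each square gives $\|Z-Z_s\|\le Cs\|F_1\|+C\|F_2\|_{L^1}$. So $Z$ is precompact in $L^2$. For the first choice of $\beta$, \eqref{eq:neg} gives $\|\mu-Z\|\le4\kappa+o(1)$. As $\kappa$ is arbitrary, a subsequence satisfies
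\[
\mu\to\mu_0\ \text{ in }L^2(\Omega),\qquad\mu_0\ge0,\qquad\mu_0=\sigma/R_i^\infty\ \text{ on }B_i^\infty .
\]
By \eqref{eq:F}, $(\mu_0-4\kappa)_+\in H^1(\Omega)$. The second choice of $\beta$ gives
\[
\int_{\{4\kappa<\mu_0<8\kappa\}}\mu_0|\nabla\mu_0|^2\le8\liminf_{\eps\to0}\int_{\{4\kappa<\mu<8\kappa\}}\rho|\nabla\mu|^2 .
\]
Summing over $\kappa\in2^{\mathbb Z}$, we find $\mu_0^{3/2}\in H^1(\Omega)$ and $\int\mu_0|\nabla\mu_0|^2\le8D_0$. Since $\mu_0$ is known on $B^\infty$, the Poincar\'e inequality bounds $\|\mu_0^{3/2}\|$ by $CK$. For $p=\mu_0^2/2$ we conclude that
\begin{equation}\label{eq:mu0}
\|\mu_0\|\le CK,\qquad\|\nabla p\|_{L^{4/3}}\le\|\mu_0\|^{1/2}\sqrt{8D_0}\le CK^2 .
\end{equation}

\subsection{Step 4: The bulk phases}

On compact subsets of $\Omega\setminus\partial B^\infty$, the function $v=(u-\chi_{B^\infty})/\eps$ solves $-\eps^2\Delta v+c_\eps v=\mu$, where $c_\eps\to1$ uniformly. By \eqref{eq:c3}, $v$ and $\eps\nabla v$ are bounded in $L^2_{\rm loc}$. Hence $v\rightharpoonup\mu_0$. Testing with $\varphi^2v$, for $\varphi\in C_c^\infty(\Omega\setminus\partial B^\infty)$, gives
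\[
\int\varphi^2\big(\eps^2|\nabla v|^2+v^2\big)\to\int\varphi^2\mu_0^2 .
\]
So $v\to\mu_0$ and $\nabla u=\eps\nabla v\to0$ in $L^2_{\rm loc}$. In the vapour it follows that
\[
\frac S\eps=\Big(\frac12|\nabla u|^2+\frac12v^2(1-u)^2-v\mu\Big)\mathrm{Id}-\nabla u\otimes\nabla u\to-\frac{\mu_0^2}2\,\mathrm{Id}\qquad\text{in }L^1_{\rm loc}.
\]
All assertions of Theorem~\ref{thm:static} except \eqref{eq:key} are now proved. Since $g\le2e$, and since $|\xi|=1$ on $\{\sd\le\delta\}$, we also obtain for small $\eps$
\begin{equation}\label{eq:bulk}
\int_{\{\sd\ge\delta\}}g\le CK^2\eps,\qquad\|\ell-\mu\|\le CK .
\end{equation}

\subsection{Step 5: The interfaces}

\paragraph{Reduction to the slope of the interface.}
We use a Weitzenb\"ock identity of the kind familiar from Witten Laplacians. Expanding the squares and integrating by parts gives
\[
\int(\Div b+a\cdot b)^2+(\curl b-a\times b)^2=\int|\nabla b-b\otimes a|^2-2\sum_{k,l}\int b_kb_l\,\partial_la_k ,
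\]
where $(\nabla b-b\otimes a)_{kl}=\partial_lb_k-b_ka_l$. Since $w''=-2$ and $\eps\nabla u=b+w\xi$,
\[
-2\sum_{k,l}b_kb_l\,\partial_la_k=\frac4{\eps^2}\big(w\,(b\cdot\xi)^2+|b|^2\,b\cdot\xi\big)+O\Big(\frac{|b|^2}\eps\Big).
\]
Recall that $w\ge-o(1)$ and $\|b\|=O(\eps)$. By \eqref{eq:divcurl}, \eqref{eq:cubic} and \eqref{eq:bulk}, for small $\eps$,
\begin{equation}\label{eq:boch}
\int|\nabla b-b\otimes a|^2+\frac1{\eps^2}\int w_+(b\cdot\xi)^2\le CK^2 .
\end{equation}

Fix $i$ and drop it from the notation. In the collar $|r-R|<\delta$ we have $\xi=-\omega$, and the components of $b$ are
\[
b_r=\eps\partial_ru+w,\qquad b_\tau=\frac\eps r\,\partial_\theta u .
\]
Let $\|\cdot\|_\theta$ be the norm of $L^2((R-\delta,R+\delta),dr)$ on the ray of angle $\theta$. Put $r_0=r_{i,1/2}(\theta)$ and
\[
\Phi(r,\theta)=\exp\Big(-\frac1\eps\int_{r_0}^rw'(u)\,dr'\Big),\qquad b(r_0,\theta)=\alpha(\theta)\,\omega+\gamma(\theta)\,\tau .
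\]
By \eqref{eq:core}, $\|\gamma\|_{L^\infty}\to0$. By \eqref{eq:graph}, $w'(u)=1-2u$ has the sign of $r-r_0$, and $|w'(u)|\ge\frac12$ outside an interval of length $C\eps$. Hence
\[
\Phi(r)/\Phi(r')\le Ce^{-|r-r'|/(2\eps)}\qquad\text{whenever }r'\text{ lies between }r_0\text{ and }r .
\]
Now $(\nabla b-b\otimes a)\omega=\partial_rb+w'(u)b/\eps$. Variation of constants, Young's convolution inequality and \eqref{eq:boch} give
\begin{equation}\label{eq:split}
b=(\alpha\omega+\gamma\tau)\Phi+\tilde b,\qquad\int_0^{2\pi}\|\tilde b\|_\theta^2\,d\theta\le CK^2\eps^2 .
\end{equation}
For $|r-r_0|\le\eps$ we have $w\ge c$ and $\Phi\ge c$, by \eqref{eq:core}. So the second term in \eqref{eq:boch} and \eqref{eq:split} yield
\begin{equation}\label{eq:alpha}
\int_0^{2\pi}\alpha^2\,d\theta\le CK^2\eps .
\end{equation}

It remains to estimate $\gamma$. We call a function of $\theta$ \emph{admissible} if it is a sum $f_1+f_2$ with $\|f_1\|_{L^2}\le CK\sqrt\eps$ and $\|f_2\|_{L^1}=O(\eps)$. Define the height function
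\[
F(\theta)=\int_{R-\delta}^{R+\delta}\psi(u)\,\frac{dr}r,\qquad\text{so that}\qquad F'=\frac1\eps\int_{R-\delta}^{R+\delta}w\,b_\tau\,dr .
\]
From $w^2=wb_r-\eps\partial_r\psi(u)$ we get $\|w\|_\theta^2\le C\eps+\|b\|_\theta^2$. Therefore
\[
\frac1\eps\int_{R-\delta}^{R+\delta}|w||\tilde b|\,dr\le\frac C{\sqrt\eps}\|\tilde b\|_\theta+\frac1\eps\|b\|_\theta\|\tilde b\|_\theta .
\]
By \eqref{eq:split}, it follows that
\begin{equation}\label{eq:Fgamma}
F'-n\gamma\ \text{ is admissible},\qquad\text{where }\ n(\theta):=\frac1\eps\int_{R-\delta}^{R+\delta}w\,\Phi\,dr\ge c .
\end{equation}

The choice of the centre controls the first Fourier mode of $F$. Indeed, \eqref{eq:fit} says that $\int\eta_i(u-\chi_B)(x-X)=0$. By \eqref{eq:c2}, we make an error $O(\eps)$ if we restrict this integral to the collar and replace the weight $r^2\,dr\,d\theta$ by $R^3r^{-1}\,dr\,d\theta$. By \eqref{eq:elem} and \eqref{eq:c1}, the same is true if we replace $\sigma u$ by $\psi(u)$. So $\int F\omega\,d\theta=O(\eps)$, and hence
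\begin{equation}\label{eq:mode}
\int_0^{2\pi}F'\omega\,d\theta=-\int_0^{2\pi}F\tau\,d\theta=O(\eps).
\end{equation}

\paragraph{The balance of forces.}
Let $\varphi\in C_c^\infty((R-2\delta,R+2\delta))$ be equal to $1$ on $[R-\delta,R+\delta]$. The force transmitted across the ray of angle $\theta$ is $\mathbf N(\theta)=\int\varphi\,S\tau\,dr$. Testing $\Div S=\eps j$ with fields $\varphi(r)Y(\theta)$ gives
\[
\mathbf N'=\int r\varphi'\,S\omega\,dr+\eps\int r\varphi\,j\,dr .
\]
On the outer part of the support of $\varphi'$ we have $\int|S|=O(\eps)$. On the inner part, \eqref{eq:c3}, \eqref{eq:entropy} and \eqref{eq:poinc} give $\int|S+\lambda_i\mathrm{Id}|\le C\sqrt{\eps D}+O(\eps)$. Together with \eqref{eq:jL1}, this shows that $\mathbf N'$ is a constant multiple of $\omega=-\tau'$, up to an error of at most $CK\sqrt\eps$ in $L^1$. We integrate in $\theta$ and take the radial component. For a constant vector $\mathbf N_0$ we obtain
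\[
\|\mathbf N\cdot\omega-\mathbf N_0\cdot\omega\|_{L^\infty}\le CK\sqrt\eps .
\]
The pressure $u\mu$ does not enter $\omega\cdot S\tau=-\eps r^{-1}\partial_ru\,\partial_\theta u$. In the collar this quantity equals $(w-b_r)b_\tau/\eps$, and outside it is bounded by $e$ in absolute value. By \eqref{eq:c2} and \eqref{eq:c3},
\[
\|\mathbf N\cdot\omega-F'\|_{L^1}=O(\eps).
\]
Multiplying by $\omega$, integrating and using \eqref{eq:mode}, we find $|\mathbf N_0|\le CK\sqrt\eps$ for small $\eps$. Thus $F'$ is admissible. By \eqref{eq:Fgamma}, so is $n\gamma$. Multiplying it by $\gamma$ and integrating gives
\[
c\int_0^{2\pi}\gamma^2\,d\theta\le CK\sqrt\eps\,\|\gamma\|_{L^2}+O(\eps)\|\gamma\|_{L^\infty}.
\]
Since $\|\gamma\|_{L^\infty}\to0$, we conclude that $\int\gamma^2\,d\theta\le CK^2\eps$ for small $\eps$.

With \eqref{eq:split}, \eqref{eq:alpha} and $\|\Phi\|_\theta^2\le C\eps$, this gives $\int_{\{\sd<\delta\}}|b|^2\le CK^2\eps^2$. Adding \eqref{eq:bulk}, we obtain $\cE\le CK^2\eps$. Now \eqref{eq:key} follows from \eqref{eq:c1}, and Theorem~\ref{thm:static} is proved. \qed

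\section{Proof of Theorem \ref{thm:main}: Ostwald ripening}\label{sec:dynamic}

Let $T_\eps$ be the largest time in $[0,T]$ such that $u_\eps(t)$ is near $\bar z(t)$ for all $t\le T_\eps$. On $[0,T_\eps]$ we write $z_\eps(t)=z[t,u_\eps(t)]$, $\cX_\eps(t)=\cX[t,u_\eps(t)]$ and $D_\eps(t)=D_\eps(u_\eps(t))$. For smooth $\zeta$, the function $t\mapsto\int u_\eps\zeta$ is absolutely continuous, and
\begin{equation}\label{eq:weak}
\frac d{dt}\int u_\eps\zeta-\int u_\eps\partial_t\zeta=\int j_\eps\cdot\nabla\zeta=-\frac1\eps\int S_\eps:D^2\zeta .
\end{equation}
In particular $z_\eps$ is absolutely continuous.

\subsection{Step 1: Compactness}

We claim that there is $M$, depending only on $\bar z|_{[0,T]}$ and $C_0$, such that for small $\eps$
\begin{equation}\label{eq:barrier}
\cX_\eps(t)\le M\eps\qquad\text{for all }t\in[0,T_\eps].
\end{equation}
By \ref{A2}, this holds at $t=0$ if $M$ is large. Let $\mathcal T$ be the set of times $s$ for which \eqref{eq:EI} holds. For $s\in\mathcal T$ and $s\le t\le T_\eps$,
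\begin{equation}\label{eq:Xineq}
\cX_\eps(t)\le\cX_\eps(s)+\int_s^tf,\qquad f:=-\frac12D_\eps-\frac d{dt}P(z_\eps)\in L^1(0,T_\eps).
\end{equation}

Consider the times at which $u_\eps(t)$ is a state and $M\eps\le\cX_\eps(t)\le2M\eps$. The derivatives of $\eta_i$ are supported in $V_\delta$. The first identity in \eqref{eq:weak}, the Cauchy--Schwarz inequality and \eqref{eq:c3} give, at almost all of these times,
\[
\Big|\frac d{dt}P(z_\eps)\Big|\le C\int_{V_\delta}(u_\eps+|j_\eps|)\le C\sqrt M\,\eps+CM^{1/4}\sqrt{D_\eps}.
\]
On the other hand, if $M\ge4C_*$ and $\eps$ is small, then $D_\eps\ge M/(2C_*)$ at all of these times. Otherwise Theorem~\ref{thm:static}, applied with $2M$ along a sequence of counterexamples, would give $M\le C_*+M/2$. We can therefore fix $M$ so large that, for small $\eps$,
\begin{equation}\label{eq:sign}
f\le0\qquad\text{a.e. on }\{M\eps\le\cX_\eps\le2M\eps\}.
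\end{equation}

Suppose that $\cX_\eps(t_1)>M\eps$ for some $t_1\le T_\eps$. Let $t_0$ be the supremum of the times $s\in\mathcal T\cap[0,t_1]$ with $\cX_\eps(s)\le M\eps$. By \eqref{eq:Xineq},
\[
\cX_\eps(t)\le M\eps+\int_{t_0}^tf\qquad\text{for }t\in[t_0,t_1].
\]
Hence $t_0<t_1$, and $M\eps<\cX_\eps\le2M\eps$ a.e.\ on a short interval to the right of $t_0$. By \eqref{eq:sign}, the last display then gives $\cX_\eps\le M\eps$ on that interval. This contradiction proves \eqref{eq:barrier}.

From now on constants may depend on $M$. Lemma~\ref{lem:coercive} applies at every $t\le T_\eps$ and gives
\begin{equation}\label{eq:close}
\|u_\eps(t)-\chi_{B(z_\eps(t))}\|_{L^1}\le C\sqrt\eps,\qquad\big|E_\eps(u_\eps(t))-P(z_\eps(t))\big|\le C\eps .
\end{equation}
Use \eqref{eq:weak} with $\zeta=\eta_i$ and with the components of $\eta_i(x-\bar X_i(t))$. Their Hessians are supported in $V_\delta$, so \eqref{eq:c4} shows that the curves $z_\eps$ are uniformly Lipschitz.

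Given any sequence $\eps\to0$, we can thus extract a subsequence such that $T_\eps\to T_0$ and $z_\eps(\min\{t,T_\eps\})\to z(t)$ uniformly. The limit is Lipschitz, and $z(0)=z^0$. By \eqref{eq:EI} and \eqref{eq:close}, every compact interval $J\subset(0,T_0)$ satisfies
\begin{equation}\label{eq:Dbound}
\limsup_{\eps\to0}\int_JD_\eps\le C|J| .
\end{equation}

\subsection{Step 2: Convergence}

Let $J\subset(0,T_0)$ be a compact interval. Let $\zeta,\varphi\in C^\infty(\Omega)$ be such that, for all $t\in J$, $\zeta$ is affine and $\varphi$ vanishes in a neighbourhood of each closed disc of $z(t)$. Let $\zeta^t$ be the Lipschitz function that equals $\zeta$ on $\overline{B(z(t))}$ and solves $\Delta\zeta^t=\varphi$ outside. The map $t\mapsto\nabla\zeta^t$ is continuous with values in $L^4$. Fix
\begin{equation}\label{eq:theta}
\vartheta>\max_{t\in J}\|\nabla(\zeta-\zeta^t)\|_{L^4},
\end{equation}
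and define
\[
I_\eps(t)=-\frac1\eps\int S_\eps:D^2\zeta-\frac12\int\varphi\,\Big(\frac{u_\eps}\eps\Big)^2-\int p_{z(t)}(\Delta\zeta-\varphi).
\]
By \eqref{eq:c3} and \eqref{eq:c4}, $I_\eps$ is bounded in $L^\infty(J)$ for small $\eps$.

Take $t\in J$ at which all $u_\eps(t)$ are states, and a subsequence along which $D_\eps(t)\to D_0<\infty$. Let $p$ be given by Theorem~\ref{thm:static}. The function $p-p_{z(t)}$ belongs to $W^{1,4/3}(\Omega)$ and vanishes on $B(z(t))$. So, along a further subsequence,
\[
I_\eps(t)\to\int(p-p_{z(t)})(\Delta\zeta-\varphi)=-\int\nabla(p-p_{z(t)})\cdot\nabla(\zeta-\zeta^t).
\]
The right-hand side is at most $C\vartheta(1+D_0)$ in absolute value, with $C$ independent of $\zeta$ and $\varphi$. It follows that
\[
\big(|I_\eps(t)|-C\vartheta(1+D_\eps(t))\big)_+\to0\qquad\text{for a.e. }t\in J,
\]
since along subsequences with $D_\eps(t)\to\infty$ this holds by the boundedness of $I_\eps$. Dominated convergence and \eqref{eq:Dbound} give
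\begin{equation}\label{eq:final}
\limsup_{\eps\to0}\int_J|I_\eps|\,dt\le C\vartheta|J| .
\end{equation}

The number $\vartheta$ can be made as small as we like, locally in time. Indeed, for given $t_0$, the function $\zeta^{t_0}-\zeta$ belongs to $W^{1,4}_0(\Omega\setminus\overline{B(z(t_0))})$. Add to $\zeta$ a smooth compactly supported approximation of this function. This changes neither $\zeta^{t_0}$ nor the values of $\zeta$ near the discs. For any prescribed $\vartheta>0$ we obtain in this way \eqref{eq:theta} on all intervals $J$ in a small neighbourhood of $t_0$.

\paragraph{The motion of the discs.}
Take $\varphi=0$, and let $t_0\in(0,T_0)$ be a point at which $z$ is differentiable. Green's formula gives $\int p_z\Delta\zeta=\sum_i\int_{\partial B_i}\zeta\,\partial_\nu p_z$. We combine \eqref{eq:weak}, \eqref{eq:close} and \eqref{eq:final}, divide by $|J|$, and let $J$ shrink to $t_0$. This yields
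\[
\Big|\frac d{dt}\int_{B(z(t))}\zeta-\sum_i\int_{\partial B_i}\zeta\,\partial_\nu p_{z(t)}\,d\mathcal H^1\Big|\le C\vartheta\qquad\text{at }t=t_0 .
\]
The left-hand side depends only on the affine functions with which $\zeta$ agrees near the discs. These functions and $\vartheta$ are arbitrary, so $z$ satisfies \eqref{eq:ODEweak}. By uniqueness, $z=\bar z$ on $[0,T_0]$. This is trivially true also if $T_0=0$.

By \eqref{eq:close}, we now have $\sup_{t\le T_\eps}\|u_\eps(t)-\chi_{B(\bar z(t))}\|_{L^1}\to0$. If $T_\eps<T$, this norm would equal $\delta_1$ at $t=T_\eps$, by continuity. So $T_\eps=T$ for small $\eps$, and \eqref{eq:conv} follows from \eqref{eq:close}.

\paragraph{The vapour.}
Let $J_0\subset(0,T)$ be a compact interval, and let $\varphi$ vanish near $\overline{B(\bar z(t))}$ for all $t\in J_0$. Given $\vartheta>0$, divide $J_0$ into finitely many intervals $J$ on each of which \eqref{eq:theta} holds for some $\zeta$ vanishing near the discs. For such $\zeta$ we have $\int u_\eps\zeta\to0$ uniformly on $J$. By \eqref{eq:weak}, the integral over $J$ of the first term of $I_\eps$ tends to zero. Summing \eqref{eq:final} over the intervals and letting $\vartheta\to0$, we obtain
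\[
\int_{J_0}\int\varphi\,\Big(\frac12\Big(\frac{u_\eps}\eps\Big)^2-p_{\bar z(t)}\Big)\,dx\,dt\to0 .
\]
By \eqref{eq:c3}, $(u_\eps/\eps)^2$ is locally bounded in $L^1$ on the set in \eqref{eq:vapour}, so \eqref{eq:vapour} follows. The limits do not depend on the subsequence, and hence the whole family converges. \qed

\appendix
\section{Proof of Lemma \ref{lem:ibp}}\label{app}

(i) For $s>0$ let $\gamma_s(v)=\big(\frac1{v+s}-\frac1{k+s}\big)_+$. The field $\gamma_s(v)|\nabla v|^2\nabla v$ belongs to $W^{1,1}(\Omega)$, so its divergence has integral zero. This gives
\[
\int_{\{v<k\}}\frac{|\nabla v|^4}{(v+s)^2}\le C\int_{\{v<k\}}\frac{|\nabla v|^2}{v+s}\,|D^2v| .
\]
Apply the Cauchy--Schwarz inequality and let $s\to0$.

(ii) The function $\beta(\mu)\Theta(u/s)$ belongs to $H^1(\Omega)$, so
\[
\int\Theta(u/s)\big(\beta(\mu)\Div Y+\beta'(\mu)\nabla\mu\cdot Y\big)=-\frac1s\int\beta(\mu)\,\Theta'(u/s)\,\nabla u\cdot Y .
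\]
By (i), $|\nabla u|^2/u\in L^2$. The right-hand side is bounded by a multiple of
\[
\int_{\{s<u<2s\}}|\beta(\mu)|\Big(|\nabla u|+\frac{|\nabla u|^2}u\Big),
\]
which tends to zero with $s$. On the left, $\nabla\mu\cdot Y$ is integrable on $\{u>0\}$, because $\sqrt u\,\nabla\mu$ and $Y/\sqrt u$ are in $L^2$. Finally, $Y=0$ and hence $\Div Y=0$ a.e.\ on $\{u=0\}$. Dominated convergence gives the claim.

(iii) By (i), applied to $U$ times a cutoff, $|\nabla U|^2/U\in L^2_{\rm loc}$. The function $V_s=\chi_GU\,\Theta(U/s)$ vanishes near $\partial G$, so it belongs to $H^2_{\rm loc}$. Moreover,
\[
|D^2V_s-\chi_GD^2U|\le C\chi_{\{0<U<2s\}}\Big(|D^2U|+\frac{|\nabla U|^2}U\Big)\to0\qquad\text{in }L^2_{\rm loc}.
\]
In the same way $V_s\to\chi_GU$ and $\nabla V_s\to\chi_G\nabla U$ in $L^2_{\rm loc}$. \qed

\begin{thebibliography}{99}

\bibitem{ABC} N.~D. Alikakos, P.~W. Bates, and X.~Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Ration. Mech. Anal., 128 (1994).

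\bibitem{AFK} N.~D. Alikakos, G.~Fusco, and G.~Karali, \emph{Ostwald ripening in two dimensions---the rigorous derivation of the equations from the Mullins--Sekerka dynamics}, J. Differential Equations, 205 (2004).

\bibitem{BF} F.~Bernis and A.~Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations, 83 (1990).

\bibitem{CH} J.~W. Cahn and J.~E. Hilliard, \emph{Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys., 28 (1958).

\bibitem{Chen} X.~Chen, \emph{Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom., 44 (1996).

\bibitem{DD} S.~Dai and Q.~Du, \emph{Motion of interfaces governed by the Cahn--Hilliard equation with highly disparate diffusion mobility}, SIAM J. Appl. Math., 72 (2012).

\bibitem{DD2} S.~Dai and Q.~Du, \emph{Coarsening mechanism for systems governed by the Cahn--Hilliard equation with degenerate diffusion mobility}, Multiscale Model. Simul., 12 (2014).

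\bibitem{DS} D.~De Gennaro and S.~Stuvard, \emph{The Brakke-BV structure of flat flows}, arXiv:2610.15511.

\bibitem{EP} C.~Elbar and A.~Poiatti, \emph{Weak solutions and sharp interface limit of the anisotropic Cahn--Hilliard equation with disparate mobility and inhomogeneous potential}, arXiv:2502.11849.

\bibitem{EG} C.~M. Elliott and H.~Garcke, \emph{On the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Math. Anal., 27 (1996).

\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal., 52 (2020).

\bibitem{FJ} N.~Fusco and V.~Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations, 50 (2014).

\bibitem{Gl} K.~Glasner, \emph{A diffuse interface approach to Hele-Shaw flow}, Nonlinearity, 16 (2003).

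\bibitem{GORS} K.~Glasner, F.~Otto, T.~Rump, and D.~Slep\v cev, \emph{Ostwald ripening of droplets: the role of migration}, European J. Appl. Math., 20 (2009).

\bibitem{KL} M.~Kroemer and T.~Laux, \emph{The Hele--Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities}, Comm. Partial Differential Equations, 47 (2022).

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich, \emph{Diffuse-interface approximation and weak-strong uniqueness of anisotropic mean curvature flow}, arXiv:2212.11939.

\bibitem{LT} T.~Laux and K.~Takasao, \emph{Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow}, arXiv:2608.26842.

\bibitem{LMS} A.~A. Lee, A.~M\"unch, and E.~S\"uli, \emph{Sharp-interface limits of the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Appl. Math., 76 (2016).

\bibitem{LV} P.-L. Lions and C.~Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math., 321 (1995).

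\bibitem{LM} S.~Luckhaus and L.~Modica, \emph{The Gibbs--Thompson relation within the gradient theory of phase transitions}, Arch. Ration. Mech. Anal., 107 (1989).

\bibitem{Nie} B.~Niethammer, \emph{Derivation of the LSW-theory for Ostwald ripening by homogenization methods}, Arch. Ration. Mech. Anal., 147 (1999).

\bibitem{OR} F.~Otto and M.~G. Reznikoff, \emph{Slow motion of gradient flows}, J. Differential Equations, 237 (2007).

\bibitem{ORS} F.~Otto, T.~Rump, and D.~Slep\v cev, \emph{Coarsening rates for a droplet model: rigorous upper bounds}, SIAM J. Math. Anal., 38 (2006).

\bibitem{Wang} K.~Wang, \emph{A new proof of Savin's theorem on Allen--Cahn equations}, J. Eur. Math. Soc., 19 (2017).

\end{thebibliography}

\end{document}
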